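\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cs}{c^{\star}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{A Short Proof that Dithered Delta-Sigma Quantization Achieves the Symmetric Multiple-Description Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\O}stergaard and Zamir showed that oversampling, noise shaping and dithered lattice quantization attain Ozarow's symmetric two-description bound for a white Gaussian source, and that the optimum noise shaping filter is unique, minimum phase, and has a two-level spectrum.
We give a short proof of the whole theorem.
The optimum filter is written in closed form, as the exponential of an arctangent.
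Dividing an arbitrary monic filter by it and applying Pythagoras' theorem gives one identity, from which optimality, uniqueness and the convergence of the finite-order filters all follow.
The argument holds at every resolution, and it yields a necessary and sufficient condition for a sequence of filters and lattices to reach the bound.
\end{abstract}

\section{Introduction and Motivation}
\IEEEPARstart{A}{Delta-Sigma} quantizer samples its input faster than necessary and feeds its own errors back, so that little of the error power lands in the band of the signal.
The surplus samples can also protect against losses.
At twice the Nyquist rate, the even and the odd samples each describe the whole source, and the two sets together describe it better.
This is the setting of the multiple-description (MD) problem~\cite{EC}, whose two-channel quadratic Gaussian case was solved by Ozarow~\cite{Oz}.

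Structured MD codes were first built from index assignments~\cite{Va}, and later from successive dithered quantizers~\cite{FZ,Chen}.
{\O}stergaard and Zamir~\cite[Theorem~1]{OZ} proved that a single dithered Delta-Sigma loop reaches Ozarow's symmetric bound as the filter order $p$ and the lattice dimension $L$ grow, and they characterized the optimum filter.
Their proof computes the distortions through sums of sinc functions, and checks that a brick-wall noise spectrum meets the bound.
It obtains uniqueness from the log-integral characterization of minimum-phase filters and the equality case of the arithmetic-geometric mean inequality.
It treats finite $p$ by Fourier approximation of the spectrum, and then draws on the theory of the Yule-Walker equations to produce monic filters with the right limit.

Later work extended the scheme to colored sources~\cite{OKZ} and to more descriptions~\cite{MOZ}.
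The first of these papers also gives a convenient parametrization of Ozarow's bound, which we use.
Both specify the filter through its spectrum, so that its existence rests on spectral factorization.

Can the filter theory be dispensed with?
It can, once the filter itself is written down.
For $\delta\geq1$ let
\begin{equation}\label{eq:cstar}
\cs(z)=\exp\Big(-\frac{2\ln\delta}{\pi}\,\arctan z^{-1}\Big).
\end{equation}
On the unit circle the real part of the arctangent is a square wave, so $|\cs|^2$ is the brick wall.
Every monic causal filter $c$ satisfies
\begin{equation}\label{eq:intro}
\|c/\cs\|^2=1+\|c/\cs-1\|^2,
\end{equation}
and the left side is a weighted sum of the central and side noise gains of $c$.
This identity replaces the uniqueness lemma, the spectral approximation and the Yule-Walker theory together.
Finite-order filters are obtained by cutting off the impulse response of $\cs$, which leaves it monic.

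The ingredients have a history.
Division by the spectral factor is the classical way of solving the prediction problem of Szeg\H{o} and Kolmogorov~\cite{GS}, and the role of minimum phase in noise shaping goes back at least to Gerzon and Craven~\cite{GC}.
The function~\eqref{eq:cstar} is a limiting case of the generating function of the Meixner-Pollaczek polynomials~\cite[Sec.~1.7]{KS}.
Our treatment of the dither follows Zamir and Feder~\cite{ZF92}, and sums of lattice noises were bounded by the entropy power inequality in~\cite{KP}.
What we contribute is the reduction of the theorem to~\eqref{eq:cstar} and~\eqref{eq:intro}; we know of no earlier use of~\eqref{eq:cstar} in MD coding.
No lemma of~\cite{OZ} and no theorem on prediction or spectral factorization is assumed.
The proof quotes only the existence of good lattices and two textbook entropy inequalities.

Sections~\ref{sec:dsq} and~\ref{sec:md} describe the scheme and state the theorem.
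Section~\ref{sec:lemmas} contains three lemmas, and Section~\ref{sec:proof} combines them.
Section~\ref{sec:finite}, which the proof does not need, quantifies the loss at finite order.
Section~\ref{sec:conclusion} concludes.

\section{The Dithered Delta-Sigma Loop}\label{sec:dsq}
The source is i.i.d.\ Gaussian with zero mean, and by scaling we take its variance to be one.
Vectors in $\mathbb{R}^L$ are set in bold, and entropies are in bits.
For a frequency response $f$ we write $\|f\|^2=\frac1{2\pi}\int_{-\pi}^{\pi}|f(e^{j\omega})|^2d\omega$.

\subsection{Preliminaries: Lattices and Entropy Power}
Let $\Lambda\subset\mathbb{R}^L$ be a lattice with Voronoi cell $V$ and nearest-point quantizer $Q$.
For $\bs Z$ uniform on $V$, put
\[
\sigma_E^2=\frac1L\,\mathbb{E}|\bs Z|^2,\qquad g=\frac{2\pi e\,\sigma_E^2}{\vol(V)^{2/L}} .
\]
Thus $g$ is $2\pi e$ times the normalized second moment, and it does not change when $\Lambda$ is scaled.
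The entropy power of a random vector $\bs Y$ is $\nu(\bs Y)=2^{2h(\bs Y)/L}/(2\pi e)$.
We use three published facts; in the last two the vectors have densities and finite second moments.
\begin{itemize}
\item[(F1)] There are lattices $\Lambda_L\subset\mathbb{R}^L$, called \emph{good}, with $g\to1$ as $L\to\infty$~\cite{ZF96}.
\item[(F2)] $\nu(\bs Y)\leq \mathbb{E}|\bs Y|^2/L$~\cite{CT}.
\item[(F3)] $\nu(\bs Y+\bs Y')\geq\nu(\bs Y)+\nu(\bs Y')$ for independent $\bs Y,\bs Y'$~\cite{CT}.
\end{itemize}
Since $\nu(\bs Z)=\sigma_E^2/g$, (F2) shows that $g\geq1$.

\subsection{Oversampling and Noise Shaping}
A \emph{noise shaping filter} is a series $c(z)=\sum_{i\geq0}c_iz^{-i}$ with real taps, $c_0=1$ and $\sum_i c_i^2<\infty$.
It has order $p$ if $c_i=0$ for $i>p$; infinite order is allowed.
Its total and in-band gains are
\[
P_s(c)=\|c\|^2=\sum_{i\geq0}c_i^2,\qquad
P_c(c)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}|c(e^{j\omega})|^2d\omega .
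\]

As in~\cite{OZ}, the source is split into $L$ parallel streams, that is, into i.i.d.\ vectors $\bs X_n\sim N(0,I)$.
Ideal interpolation gives $\bs A_k=\sum_n \bs X_n\sinc(k/2-n)$, whose spectrum lies in $|\omega|\leq\pi/2$.
The even samples are $\bs A_{2n}=\bs X_n$.
The odd samples are the source passed through the all-pass filter that advances it by half a sample.
Hence $\bs A_k\sim N(0,I)$ for every $k$.
The loop computes
\begin{equation}\label{eq:loop}
\begin{aligned}
\bs A'_k&=\bs A_k+\sum_{i\geq1}c_i\bs E_{k-i}, &\qquad \bs Q_k&=Q(\bs A'_k+\bs Z_k),\\
\hat{\bs A}_k&=\bs Q_k-\bs Z_k, & \bs E_k&=\hat{\bs A}_k-\bs A'_k .
\end{aligned}
\end{equation}
The dither $\bs Z_k$ is known to the decoders.
It is uniform on $V$, and independent of the source and of the loop variables before time $k$.
As in~\cite{OZ}, the loop is in steady state.\footnote{A steady state exists for every $c$. Draw the $\bs E_k$ i.i.d.\ uniform on $-V$, independently of the source, define $\hat{\bs A}_k$ by~\eqref{eq:linear} below, and let $\bs Z_k$ be the point of $V$ with $\hat{\bs A}_k+\bs Z_k\in\Lambda$.}

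\section{Multiple-Description Coding}\label{sec:md}
\subsection{The Two Descriptions and the Three Decoders}
One description consists of the $\bs Q_k$ with $k$ even, and the other of those with $k$ odd.
Each $\bs Q_k$ is entropy coded given its dither, so the rate per description and source sample is
\[
R=\frac1L H(\bs Q_k\mid\bs Z_k).
\]
The even side decoder forms $\hat{\bs A}_{2n}$.
The odd side decoder forms $\hat{\bs A}_{2n+1}$ and undoes the half-sample advance.
The central decoder applies the ideal lowpass filter with passband $|\omega|\leq\pi/2$ to $\hat{\bs A}_k$ and keeps the even samples.
Each decoder ends with the scalar multiplier that minimizes its mean squared error per source sample.
These errors are the side distortion $d_s$ and the central distortion $d_c$.

We call a pair $(\Lambda,c)$ a \emph{design}.
A sequence of designs \emph{achieves} a triple if $(R,d_s,d_c)$ converges to it.

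\subsection{Ozarow's Symmetric Bound}
Fix a rate $R^\star>0$ and let $r=2^{-2R^\star}$.
By~\cite{Oz,EC}, the optimum tradeoff between the distortions at this rate is the curve
\begin{equation}\label{eq:ozarow}
r\leq d_s^\star\leq\frac{1+r^2}{2},\qquad
d_c^\star=\frac{r^2}{1-(\sqrt\Pi-\sqrt\Delta)^2},
\end{equation}
where $\Pi=(1-d_s^\star)^2$ and $\Delta=(d_s^\star)^2-r^2$.
The upper limit on $d_s^\star$ is the non-degeneracy condition $\Pi\geq\Delta$.
Every achievable pair is at least as large, in both coordinates, as some point of this curve.
Choosing $R^\star$ and a point of~\eqref{eq:ozarow} therefore covers all resolutions and all side-to-central distortion ratios.

Given such a point, define $\delta\geq1$ and $\sigma_\star^2>0$ by
\begin{equation}\label{eq:param}
\frac{\delta+\delta^{-1}}{2}=\frac{d_s^\star}{r},\qquad \sigma_\star^2=\frac{r}{1-d_s^\star}.
\end{equation}
As in~\cite[Sec.~V]{OZ}, the \emph{optimum filter of order $p$} minimizes a weighted sum of $P_c$ and $P_s$.
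The weights for our point are
\begin{equation}\label{eq:J}
J(c)=(\delta-\delta^{-1})P_c(c)+\delta^{-1}P_s(c).
\end{equation}
The minimizer exists because $J$ is a positive definite quadratic form in the taps.

\subsection{Main Theorem}
Parts (i) and (iii) below make up Theorem~1 of~\cite{OZ}.
Part (ii) is the sharper statement from which we derive (iii).

\begin{theorem}\label{thm:main}
Let $R^\star>0$, let $(d_s^\star,d_c^\star)$ be any point of~\eqref{eq:ozarow}, and define $\delta$, $\sigma_\star^2$ and $\cs$ by~\eqref{eq:param} and~\eqref{eq:cstar}.
\begin{itemize}
\item[(i)] $\cs$ is a minimum-phase\footnote{That is, $\cs$ and $1/\cs$ are both analytic and bounded in $|z|>1$, including at infinity.} noise shaping filter, and
\begin{equation}\label{eq:wall}
|\cs(e^{j\omega})|^2=\begin{cases}\delta^{-1},&|\omega|<\pi/2,\\ \delta,&\pi/2<|\omega|\leq\pi.\end{cases}
\end{equation}
\item[(ii)] A sequence of designs achieves $(R^\star,d_s^\star,d_c^\star)$ if and only if
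\begin{equation}\label{eq:iff}
\|c-\cs\|\to0,\qquad\sigma_E^2\to\sigma_\star^2,\qquad g\to1 .
\end{equation}
\item[(iii)] Good lattices scaled to $\sigma_E^2=\sigma_\star^2$, used with the optimum filters of order $p$, achieve $(R^\star,d_s^\star,d_c^\star)$ as $p,L\to\infty$ in any manner.
Among all noise shaping filters, $\cs$ is the only one that achieves this triple when it is held fixed and the lattice varies.
\end{itemize}
\end{theorem}

For $\delta>1$ the response~\eqref{eq:wall} is discontinuous, so $\cs$ has infinite order.
At the endpoint $d_s^\star=r$ we have $\delta=1$; the jump then has height zero and $\cs=1$.

\section{Performance Analysis and the Optimum Filter}\label{sec:lemmas}
\subsection{Rate and Distortions of an Arbitrary Design}
Write $N_s=\sigma_E^2P_s(c)$ and $N_c=\sigma_E^2P_c(c)$.

\begin{lemma}\label{lem:perf}
In every design the two descriptions have the same rate and the same side distortion, and
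\begin{equation}\label{eq:dist}
d_s=\frac{N_s}{1+N_s},\qquad d_c=\frac{N_c}{1+N_c},
\end{equation}
\begin{equation}\label{eq:rate}
\frac{g+N_s}{\sigma_E^2}\;\leq\;2^{2R}\;\leq\;g\,\frac{1+N_s}{\sigma_E^2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given the source and the past, $\bs A'_k$ is fixed, so $-\bs E_k=(\bs A'_k+\bs Z_k)\bmod\Lambda$ is uniform on $V$.
The errors are therefore i.i.d.\ and independent of the source.
They have zero mean because $V$ is symmetric.
By~\eqref{eq:loop},
\begin{equation}\label{eq:linear}
\hat{\bs A}_k=\bs A_k+\sum_{i\geq0}c_i\bs E_{k-i}.
\end{equation}
Averaged over the $L$ streams, the noise in~\eqref{eq:linear} has spectrum $\sigma_E^2|c|^2$ and power $N_s$.
Subsampling and all-pass filtering preserve its power, while the lowpass filter reduces the power to $N_c$ and leaves $\bs A$ unchanged.
Each multiplier thus receives $\bs X_n$ plus independent noise of power $N=N_s$ or $N=N_c$.
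The best multiplier is $1/(1+N)$, and its error is $N/(1+N)$.
This proves~\eqref{eq:dist}.

The cells $\bs q-V$, $\bs q\in\Lambda$, tile $\mathbb{R}^L$, and the density of $\hat{\bs A}_k$ at $\bs q-\bs z$ is $\Pr(\bs Q_k=\bs q\mid\bs Z_k=\bs z)/\vol(V)$.
Hence $h(\hat{\bs A}_k)=H(\bs Q_k\mid\bs Z_k)+\log_2\vol(V)$, or
\[
2^{2R}=\frac{\nu(\hat{\bs A}_k)}{\sigma_E^2/g}.
\]
By~\eqref{eq:linear} this does not depend on $k$.
Now (F2) gives $\nu(\hat{\bs A}_k)\leq1+N_s$.
Since adding an independent vector cannot lower entropy, (F3) gives $\nu(\hat{\bs A}_k)\geq1+(\sigma_E^2/g)\sum_{i\leq m}c_i^2$ for every $m$.
Letting $m\to\infty$ yields $\nu(\hat{\bs A}_k)\geq1+N_s/g$, and~\eqref{eq:rate} follows.
\end{IEEEproof}

\subsection{The Optimum Filter}
\begin{lemma}\label{lem:filter}
Part (i) of Theorem~\ref{thm:main} holds, and every noise shaping filter $c$ satisfies
\begin{equation}\label{eq:key}
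J(c)=1+\Big\|\frac{c-\cs}{\cs}\Big\|^2 .
\end{equation}
In particular, by~\eqref{eq:wall},
\begin{equation}\label{eq:equiv}
\delta^{-1}\|c-\cs\|^2\leq J(c)-1\leq\delta\,\|c-\cs\|^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $w=z^{-1}$.
For $|w|<1$,
\[
\arctan w=\frac1{2j}\ln\frac{1+jw}{1-jw},\qquad
\frac{1+jw}{1-jw}=\frac{1-|w|^2+2j\operatorname{Re}w}{|1-jw|^2}.
\]
The last fraction lies in the right half-plane, so $|\operatorname{Re}\arctan w|<\pi/4$.
As $w\to e^{-j\omega}\neq\pm j$, the fraction tends to a nonzero imaginary number with the sign of $\cos\omega$, so $\arctan w$ has a limit with real part $\frac\pi4\operatorname{sgn}(\cos\omega)$.
Consequently $\delta^{-1}\leq|\cs|^2\leq\delta$ in the disc, and~\eqref{eq:wall} holds on the circle.
Thus $\cs$ and $1/\cs$ are bounded power series in $w$, with real coefficients and constant term $1$.
By dominated convergence, the Fourier series of their boundary values are these same power series.
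So both are noise shaping filters, and (i) is proved.

By Parseval's formula, the mean over the unit circle of a product of two causal square-summable filters is the product of their leading taps.
Therefore $c/\cs$ has mean $1$, and $c/\cs-1$ is orthogonal to the constant $1$.
Using~\eqref{eq:wall} and then Pythagoras' theorem,
\[
J(c)=\delta P_c+\delta^{-1}(P_s-P_c)=\|c/\cs\|^2=1+\|c/\cs-1\|^2 .
\]
\end{IEEEproof}

\subsection{Matching Ozarow's Bound}
By~\eqref{eq:wall}, the noise powers for $c=\cs$ and $\sigma_E^2=\sigma_\star^2$ are
\[
N_s^\star=\sigma_\star^2\,\frac{\delta+\delta^{-1}}{2},\qquad N_c^\star=\frac{\sigma_\star^2}{2\delta}.
\]
The next lemma is the parametrization of~\cite[Prop.~2]{OKZ}, with $\Theta_\pm=r\delta^{\mp1}/2$ in the notation used there.

\begin{lemma}\label{lem:match}
We have
\[
d_s^\star=\frac{N_s^\star}{1+N_s^\star},\qquad
d_c^\star=\frac{N_c^\star}{1+N_c^\star},\qquad
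2^{2R^\star}=\frac{1+N_s^\star}{\sigma_\star^2}.
\]
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:param}, $N_s^\star=d_s^\star/(1-d_s^\star)$, and so $1+N_s^\star=\sigma_\star^2/r$.
These are the first and third claims.
Also $\sqrt\Delta=r(\delta-\delta^{-1})/2$, so $\sqrt\Pi-\sqrt\Delta=1-r\delta$ and
\[
\frac1{d_c^\star}=\frac{2\delta}{r}-\delta^2=1+\frac{2\delta(1-d_s^\star)}{r}=1+\frac1{N_c^\star}.
\]
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Part (i) is contained in Lemma~\ref{lem:filter}.

\subsection{Sufficiency in Part (ii)}
Assume~\eqref{eq:iff}.
The gains $P_s$ and $P_c$ are continuous in the norm $\|\cdot\|$, so $N_s\to N_s^\star$ and $N_c\to N_c^\star$.
By Lemma~\ref{lem:match}, the distortions~\eqref{eq:dist} tend to $d_s^\star$ and $d_c^\star$, and both bounds in~\eqref{eq:rate} tend to $2^{2R^\star}$.

\subsection{Necessity in Part (ii)}
Assume $(R,d_s,d_c)\to(R^\star,d_s^\star,d_c^\star)$.
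By~\eqref{eq:dist} and Lemma~\ref{lem:match}, $N_s\to N_s^\star$ and $N_c\to N_c^\star$.
Hence
\begin{equation}\label{eq:sJ}
\sigma_E^2J(c)=(\delta-\delta^{-1})N_c+\delta^{-1}N_s\;\longrightarrow\;\sigma_\star^2J(\cs)=\sigma_\star^2 .
\end{equation}
Applying in turn~\eqref{eq:key}, $g\geq1$, the lower bound in~\eqref{eq:rate}, and Lemma~\ref{lem:match}, we get
\begin{equation}\label{eq:chain}
1\leq J(c)\leq J(c)\,\frac{g+N_s}{1+N_s}\leq\frac{2^{2R}\,\sigma_E^2J(c)}{1+N_s}\;\longrightarrow\;\frac{2^{2R^\star}\sigma_\star^2}{1+N_s^\star}=1 .
\end{equation}
So $J(c)\to1$ and $g\to1$.
Then~\eqref{eq:equiv} gives $\|c-\cs\|\to0$, and~\eqref{eq:sJ} gives $\sigma_E^2\to\sigma_\star^2$.

\subsection{Achievability and Uniqueness}
The truncation $t_p(z)=\sum_{i\leq p}c_i^\star z^{-i}$ is a noise shaping filter of order $p$, and $\|t_p-\cs\|\to0$ because the taps of $\cs$ are square summable.
By~\eqref{eq:equiv}, $J(t_p)\to1$.
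The optimum filter of order $p$ has no larger cost, so by~\eqref{eq:equiv} it too converges to $\cs$.
With the scaled good lattices of (F1), either family of filters satisfies~\eqref{eq:iff} as $p,L\to\infty$, and so does $\cs$ itself.
Finally, a fixed filter $c$ satisfies~\eqref{eq:iff} only if $c=\cs$.
This proves (iii) and completes the proof.\hfill\IEEEQED

\begin{remark}
Uniqueness persists if we ask only that the upper limits of $R,d_s,d_c$ be at most $R^\star,d_s^\star,d_c^\star$.
It therefore also covers suboptimal multipliers.
Indeed, the last term before the arrow in~\eqref{eq:chain} equals
\[
\frac{2^{2R}}{\delta}\cdot\frac{(\delta^2-1)N_c+N_s}{1+N_s},
\]
which is nondecreasing in $R$ and in $N_c$.
At $N_c=N_c^\star$ it is also nondecreasing in $N_s$, because $(\delta^2-1)N_c^\star\leq1$ is equivalent to $r\delta\leq1$, that is, to $\Pi\geq\Delta$.
Its upper limit is thus at most $1$, and again $J(c)\to1$.
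\end{remark}

\section{Filters of Finite Order}\label{sec:finite}
The closed form also gives the taps.
With $a=(2\ln\delta)/\pi$ and $w=z^{-1}$, differentiation of~\eqref{eq:cstar} gives
\begin{equation}\label{eq:ode}
(1+w^2)\frac{d\cs}{dw}=-a\,\cs .
\end{equation}
Hence $c_0^\star=1$, $c_1^\star=-a$, and
\[
(i+1)\,c_{i+1}^\star=-a\,c_i^\star-(i-1)\,c_{i-1}^\star,\qquad i\geq1 .
\]
No linear system has to be solved, and the same taps serve for every order.
The next statement, proved in the appendix, gives the $\mathcal{O}(1/p)$ distortion loss of~\cite[Sec.~V]{OZ} with an explicit constant.

\begin{proposition}\label{prop:finite}
Let $\delta>1$.
The filter $t_p$, with any lattice scaled to $\sigma_E^2=\sigma_\star^2$, gives
\[
R\leq R^\star+\tfrac12\log_2g,\qquad d_s\leq d_s^\star,\qquad
d_c\leq d_c^\star+\sigma_\star^2\,\frac{\delta^2+1}{\delta^2-1}\cdot\frac{4a^2\delta}{p+1}.
\]
\end{proposition}

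\section{Conclusions and Discussion}\label{sec:conclusion}
The theorem of {\O}stergaard and Zamir follows from one explicit filter and one application of Pythagoras' theorem.
The excess cost of any filter is exactly its weighted squared distance from $\cs$, so achievability and uniqueness are the two directions of a single equivalence.
The rate bounds~\eqref{eq:rate} hold for every filter and lattice, so the quantization noise never has to be replaced by Gaussian noise, and the limits in $p$ and $L$ need no coordination.

\appendix[Proof of Proposition~\ref{prop:finite}]
Let $\tau=\|t_p-\cs\|^2=\sum_{i>p}(c_i^\star)^2$.
Apply Parseval's formula to $d\cs/dw$ on the circle $|w|^2=x<1$.
By~\eqref{eq:ode} and $|\cs|^2\leq\delta$,
\[
\sum_{i\geq1}i^2(c_i^\star)^2x^{i-1}\leq a^2\delta\sum_{k\geq0}x^{2k}\leq\frac{a^2\delta}{1-x}.
\]
Multiplying by $(1-x)x^p$ and integrating over $0<x<1$ gives
\[
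\sum_{i\geq1}\frac{i^2(c_i^\star)^2}{(i+p)(i+p+1)}\leq\frac{a^2\delta}{p+1}.
\]
For $i>p$ the denominator is at most $4i^2$, so $\tau\leq4a^2\delta/(p+1)$.

Since $P_s(t_p)=P_s(\cs)-\tau$, Lemmas~\ref{lem:perf} and~\ref{lem:match} give the bounds on $R$ and $d_s$.
By~\eqref{eq:J} and~\eqref{eq:equiv},
\[
(\delta-\delta^{-1})\big(P_c(t_p)-P_c(\cs)\big)=J(t_p)-1+\delta^{-1}\tau\leq(\delta+\delta^{-1})\tau .
\]
The bound on $d_c$ follows because $N\mapsto N/(1+N)$ is increasing with slope at most one.\hfill\IEEEQED

\end{document}
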